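# Equitable rent division without complete information

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study envy-free mechanisms for dividing rooms and rent when roommates do not know each other's preferences. Charging for each room the average of its lowest and highest envy-free rents secures, in every Bayes–Nash equilibrium, at least one third of the first-best gains over fair shares. This holds for any number $n$ of quasi-linear agents, any correlation among their values, and any information they have about each other. Spliddit's maxmin rule can fall to $1/n$. Among guarantees that rely only on agents doing as well as they would by telling the truth, one third is optimal for every $n$. Moreover, no such guarantee is uniform in $n$ for exactly envy-free mechanisms that accept soft budgets with a positive penalty. A mechanism that accepts arbitrary preferences, and limits the envy of truthful agents to a fraction $\varepsilon$ of their gains, has a guarantee of order $\varepsilon$ for all $n$.

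## 1 Introduction

Roommates who share a lease must decide who takes which room and who pays how much. A division is envy-free if each of them likes her own room, at its rent, at least as much as any other. Such divisions exist and are Pareto efficient (Svensson, 1983; Alkan et al., 1991), and the website Spliddit computes one from reported values (Gal et al., 2017). No mechanism of this kind makes truthful reporting a dominant strategy. We ask what these mechanisms achieve when agents are strategic and their preferences are private.

The existing theory assumes complete information. With quasi-linear reports, the limit pure Nash outcomes of every envy-free mechanism are the allocations that are envy-free for the true preferences (Velez, 2015, 2018). Velez (2019) lets agents also report a soft budget and a penalty for exceeding it. He proves that the conclusion survives for all envy-free mechanisms exactly when the admissible penalties are bounded. Thus, with complete information, the choice among envy-free allocations is strategically irrelevant, and bounded expressiveness costs nothing. For incomplete information, the classical result concerns a single object and independent, identically distributed values (Cramton et al., 1987). We know of no equilibrium guarantee for envy-free rent division with general priors.

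We provide such guarantees, and both lessons change. Our yardstick is the *surplus*. For quasi-linear agents, this is the gain of the efficient assignment over a random one. It is a more demanding benchmark than total value, because it gives no credit for the part of a room's value on which everybody agrees. The table lists the share of expected surplus that each mechanism secures in every Bayes–Nash equilibrium. Here $\rho$ bounds the true budget penalties.

| Mechanism | Reports | Envy of a truthful agent | Share of surplus |
|---|---|---|---|
| Maxmin (Spliddit) | quasi-linear | none if she is quasi-linear | $\Theta(1/n)$ for $\rho=0$ |
| Midpoint | quasi-linear | none if she is quasi-linear | at least $1/(3+2\rho)$ |
| Surcharge | arbitrary | at most a fraction $\varepsilon$ | at least $\varepsilon/(20(1+\rho))$ |
| Lottery | arbitrary | none | at least $1/(5(1+\rho)n^3)$ |

These bounds use only that no agent would gain by switching to truthful reporting. Under that hypothesis, no envy-free mechanism improves on $1/3$. If it accepts soft budgets with a positive penalty, it cannot improve on order $1/\sqrt n$.

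The closest earlier result is that of Babaioff et al. (2014). They show that Walrasian mechanisms attain one quarter of the optimal total value, even with correlated values, provided that agents do not overbid. In their model payments go to a seller. In rent division the total rent is fixed, so an agent profits from overbidding on rooms that she does not expect to get, and overbidding cannot be assumed away. We place no restriction on it. Blumrosen and Dobzinski (2014) approximate total value in partnership dissolution with dominant strategies, but without no-envy.

Our method of summing the payoffs of unilateral deviations is the smoothness method of Roughgarden (2015) and Syrgkanis and Tardos (2013), in the form that Lucier and Paes Leme (2011) use for correlated values. The demand that a bound hold for all information structures follows Bergemann et al. (2017).

Sec. 2 presents the model and Sec. 3 the mechanisms. Sec. 4 states the results, and Sec. 5 discusses their scope. Proofs are in the Appendix.

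## 2 Model

There are $n\ge2$ agents $N$, a set $A$ of $n$ rooms, and a house rent $m$. Let $P=\{r\in\mathbb R^A:\sum_a r_a=m\}$. An allocation is a pair $(r,\mu)$ with $r\in P$ and $\mu:N\to A$ a bijection. Rents may be negative.

The domain $\mathcal U$ consists of the utility functions $u_i(r_a,a)$ that are continuous, strictly decreasing in rent, and satisfy *compensation*: every bundle is indifferent to every room at some rent. A vector $p\in\mathbb R^A$, with any total, is *envy-free* if some assignment gives each agent a favorite room at $p$. An allocation $(r,\mu)$ is envy-free if $\mu$ is such an assignment for $r$.

For each $u_i\in\mathcal U$ there is a unique $v^i\in P$ at which the agent is indifferent among all rooms. We call it her *value vector*; it is what Spliddit asks her for. We normalize $u_i(v^i_a,a)=0$, so that utility measures the gain over her fair share. If $\sum_ap_a\le m$, some room has $p_a\le v^i_a$. Hence
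$$p_a\le v^i_a\quad\text{for each favorite room $a$ of agent $i$ at $p$.}\tag{1}$$

For $L\ge1$, let $\mathcal U_L$ contain the utilities for which an extra dollar of rent costs between $1$ and $L$:
$$r'-r\le u_i(r,a)-u_i(r',a)\le L(r'-r)\qquad\text{whenever } r<r'.$$
The quasi-linear domain is $\mathcal Q=\mathcal U_1$, where $u_i(r_a,a)=v^i_a-r_a$. For $0\in R\subseteq\mathbb R_+$, the soft budget domain $\mathcal B(R)$ of Velez (2019) contains the utilities
$$\nu_a-r_a-\rho\max\{0,r_a-\beta\},\qquad \nu\in\mathbb R^A,\ \beta\ge0,\ \rho\in R.$$
If $R$ is bounded, then $\mathcal B(R)\subseteq\mathcal U_{1+\sup R}$.

The *surplus* of a profile of value vectors is
$$S(v)=\max_\sigma\sum_i v^i_{\sigma(i)}-m\ \ge0,$$
where $\sigma$ ranges over assignments. For quasi-linear agents it is the largest feasible total utility. On $\mathcal U_L$, allocations that give everyone her fair share have total utility at most $L\,S(v)$, and envy-free allocations have total utility at least $S(v)$.

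A *mechanism* maps reports $\hat u$ to allocations, possibly at random. It is envy-free if its outcomes are always envy-free for the reports. We write $w^i$ for the value vector of $\hat u_i$. The *truthful report* is $u_i$. When reports must be quasi-linear, it is the quasi-linear utility with value vector $v^i$.

A *play* is a joint distribution of true utilities $u$ and reports $\hat u$, with integrable value vectors. All selections are assumed measurable. Let $U_i$ be agent $i$'s true utility from the outcome at $\hat u$, averaged over the mechanism's randomization. Let $U_i^\circ$ be the same quantity when her report alone is replaced by the truthful one. The *regret* of the play is
$$\Delta=\sum_i\mathbb E\Big[\max\big\{0,\ \mathbb E[U_i^\circ-U_i\mid u_i]\big\}\Big].$$

**Definition 1.** A mechanism *guarantees* $\gamma$ on $\mathcal U_L$ if there is a constant $C$ such that each play with true utilities in $\mathcal U_L$ satisfies
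$$\mathbb E\Big[\sum_iU_i\Big]\ge\gamma\,\mathbb E[S(v)]-C\Delta .$$

Consider any Bayesian game with a common prior in which each agent maximizes expected utility and observes her own utility function, together with an arbitrary signal. Each Bayes–Nash equilibrium, pure or mixed, induces a play with $\Delta=0$. The same is true if some types are unconditionally truthful. In a *$\delta$-equilibrium*, where no type can gain more than $\delta$ by deviating, $\Delta\le n\delta$. A guarantee therefore covers all these equilibria and their limits as $\delta$ vanishes.

## 3 Selecting the rents

### 3.1 Quasi-linear reports

Fix quasi-linear reports $w$. Let $\underline r_a$ and $\bar r_a$ be the lowest and highest rents of room $a$ among envy-free allocations. The extremes for different rooms are generally attained at different allocations. Nevertheless, all rooms can be placed at the centers of their ranges at once.

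**Lemma 1.** *The vectors $\underline r$ and $\bar r$ are envy-free, and*
$$H:=\sum_a\bar r_a-m=m-\sum_a\underline r_a .$$
*Hence $(\underline r+\bar r)/2$ is envy-free and belongs to $P$. Moreover, $\bar r_a-\underline r_a\le H$ for each $a$.*

**Definition 2.** The *midpoint mechanism* chooses an assignment that maximizes total reported value, and charges $(\underline r+\bar r)/2$.

This resembles the fair division point of Thompson (1981), which averages the two extreme core allocations of an assignment game. The difference is that $\underline r$ and $\bar r$ are not feasible here, so budget balance has to be proved. Spliddit's *maxmin mechanism* instead maximizes the smallest reported utility over envy-free allocations.

### 3.2 Expressive reports

Fix $n\ge3$, $L\ge1$ and $\varepsilon\in(0,1/2]$.

**Definition 3.** Given reports in $\mathcal U$, the *surcharge mechanism* sets $c=\frac1n\sum_jw^j$ and $\tau=\frac\varepsilon L S(w)$, and proceeds in two steps.

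1. Among the envy-free vectors with total $m-\tau$, choose $y$ to maximize $\min_a(y_a-c_a)$. Let $\mu$ give each agent a favorite room at $y$.
2. Let $s_j=\max_a(w^j_a-y_a)$. Agent $j$ receives room $\mu(j)$ and pays $y_{\mu(j)}+\tau s_j/\sum_ks_k$. The surcharge is zero if $\tau=0$.

The first step spreads a discount over the house. The second recovers it in proportion to the gains that agents claim. With two agents no such device is needed: no-envy then depends only on value vectors, so the midpoint mechanism is envy-free on all of $\mathcal U$.

### 3.3 Practical considerations

The midpoint mechanism asks the same questions as Spliddit. Its outcome requires one assignment problem and one all-pairs shortest path computation, hence $O(n^3)$ operations (see the proof of Lemma 1). On $\mathcal B(R)$ with $R$ fixed and finite, the first step of the surcharge mechanism can be computed in polynomial time (Velez, 2020, Theorem 1).

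Guarantees are unaffected if reports are restricted to a set containing the truthful ones. With finitely many reports and signals, an equilibrium exists by Nash's theorem.

## 4 The incentives of private information

The rule in current use performs poorly once values are private.

**Proposition 1.** *Let $n\ge3$ and $\gamma>1/n$. There is a Bayesian game with quasi-linear agents in which the maxmin mechanism has, for every $\delta>0$, a $\delta$-equilibrium that realizes less than a share $\gamma$ of the expected surplus. Conversely, this mechanism guarantees $1/(2n+1)$ on $\mathcal Q$.*

When one agent values a room more than the others do, the maxmin rule spreads her advantage evenly over the house. She keeps only a share $1/n$ of it by being truthful, so she prefers to gamble on a low report. Our main result is that a different selection removes the dependence on $n$.

**Theorem 1.** *For each $n$ and $L$, the midpoint mechanism guarantees $1/(1+2L)$ on $\mathcal U_L$. In particular, with quasi-linear agents, every Bayes–Nash equilibrium of every Bayesian game realizes at least one third of the expected first-best surplus. For $n=2$, limits of $\delta$-equilibria attain this bound.*

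The proof has two parts. Given the reports of the others, call $q^i\in P$ *secretive for $i$* if, whichever room $i$ takes, the others can be assigned the remaining rooms so that each has a favorite room at $q^i$. This vector exists and is unique, and no report gets agent $i$ a room for less than its rent in $q^i$ (Lemma 3). Her best attainable gain, measured in money, is therefore at most
$$B_i=\max_a(v^i_a-q^i_a)\ge0 .$$
First, the midpoint mechanism gives a truthful agent at least $B_i/2$. Second, the numbers $B_i$ control the surplus.

**Lemma 2.** *For each envy-free mechanism with quasi-linear reports, each $u\in\mathcal U_L^N$ and each profile of reports,*
$$S(v)+\sum_iU_i\le(1+L)\sum_iB_i .$$

Overbidding can make all the $B_i$ small while the surplus is large. This requires wide ranges of envy-free rents, and then the overbidders pay for those ranges. By Lemma 1 the two effects have exactly the same size.

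The next theorem identifies the limits of such guarantees.

**Theorem 2.** *Let $g$ be an envy-free mechanism, possibly randomized.*

1. *If $g$ accepts all reports in $\mathcal Q$, it guarantees at most $1/3$ on $\mathcal Q$.*
2. *For each $\rho>0$ there is $C_\rho$ such that the following holds for large $n$. If $g$ accepts all reports in $\mathcal B(\{0,\rho\})$, it guarantees at most $C_\rho/\sqrt n$ on $\mathcal Q$. Moreover, at some profile a quasi-linear agent obtains by truthfulness at most $C_\rho/\sqrt n$ times what she obtains by misreporting.*

In the terminology of Chen et al. (2011), the midpoint mechanism has incentive ratio at most $2$ on $\mathcal Q$, while soft budgets force a ratio of order at least $\sqrt n$. The reason is that a chain of budget-constrained agents magnifies small changes of rent. Logarithmically many of them reproduce the extreme sensitivity that, in Velez (2019), requires an unbounded penalty.

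**Corollary 1.** *The best guarantee of an envy-free mechanism on $\mathcal Q$ is exactly $1/3$ for every $n$. Envy-free mechanisms on $\mathcal B(R)$, one for each $n$, can have guarantees bounded away from zero if and only if $R=\{0\}$.*

The conflict disappears if truthful agents tolerate a little envy.

**Theorem 3.** *The surcharge mechanism has the following properties, whatever the other agents report in $\mathcal U$.*

1. *A truthful agent with utility in $\mathcal U_L$ obtains nonnegative utility, and at least $1-\varepsilon$ times her utility for any other agent's allotment.*
2. *For each $u\in\mathcal U_L^N$ and each profile of reports, $\sum_iU_i^\circ\ge\frac{\varepsilon}{20L}S(v)$. Hence the mechanism guarantees $\varepsilon/(20L)$ on $\mathcal U_L$, for every $n\ge3$.*

No bound is imposed on reported penalties. If exact no-envy is required, the loss need only be polynomial.

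**Proposition 2.** *There is a randomized mechanism that accepts all reports in $\mathcal U$, is always envy-free, and guarantees $1/(5Ln^3)$ on $\mathcal U_L$ for every $L$.*

## 5 Discussion and concluding remarks

Theorem 1 also applies to partnership dissolution. Suppose that one room represents a firm and the others are worthless. The midpoint mechanism then gives the firm to the highest bidder, who buys the others' equal shares at the average of the two highest bids. This is the $(k+1)$-price auction of Cramton et al. (1987) with $k=1/2$. It thus realizes one third of the gains from trade in every equilibrium, without symmetry or independence.

Three qualifications are in order. First, our guarantees concern efficiency. Truthful agents are protected against envy as stated, but an agent who gambles on a false report may end up envious.

Second, we assume private values and a common prior.

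Third, Theorem 2 concerns guarantees in the sense of Definition 1. The plays in its proof have vanishing regret, but need not be equilibria. It remains open whether using the full strength of Bayes–Nash equilibrium allows a better constant, or a constant for exactly envy-free mechanisms with soft budgets. For the midpoint mechanism with $n\ge3$, the proof of Proposition 1 shows that the worst limit equilibrium share lies between $1/3$ and $1/2$.

For practice, the results suggest a small change. Replacing the maxmin selection with the midpoint leaves the questionnaire, no-envy and the complete information outcomes intact. It raises the worst-case share of surplus from order $1/n$ to a constant.

## Appendix

We write $e_a$ for the unit vector of room $a$ and $\mathbf 1$ for the vector of ones. We use the following known facts about profiles in $\mathcal U^N$.

* **(F1)** For each total, the envy-free vectors form a nonempty compact set (Svensson, 1983; Alkan et al., 1991).
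* **(F2)** The coordinatewise maximum and minimum of two envy-free vectors are envy-free (Demange and Gale, 1985; Alkan et al., 1991).
* **(F3)** Each envy-free vector lies on a path of envy-free vectors, indexed by their total in $\mathbb R$, along which each coordinate is continuous and strictly increasing (Velez, 2017, Corollary 1 and Proposition 2).
* **(F4)** Secretive vectors exist (Andersson et al., 2014; Fujinaka and Wakayama, 2015; Velez, 2018, Lemma 5.13). The name comes from Arunachaleswaran et al. (2019).
* **(F5)** With quasi-linear reports, envy-free assignments maximize total value, and every envy-free vector supports every maximizing assignment. This is linear programming duality. In particular, $\sum_j\max_a(w^j_a-z_a)\ge S(w)$ for all $z\in P$, with equality if $z$ is envy-free.

The next lemma is a version of the Maximal Manipulation Theorem of Andersson et al. (2014) and Fujinaka and Wakayama (2015).

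**Lemma 3.** *Let $q$ be secretive for $i$. For each report of $i$, the vector $q$ is envy-free, and each envy-free allocation $(r,\mu)$ has $r_{\mu(i)}\ge q_{\mu(i)}$. The secretive vector is unique.*

*Proof.* Let $i$ take a favorite room at $q$ and assign the others as in the definition. This shows that $q$ is envy-free.

Suppose that $\mu(i)\in D:=\{a:r_a<q_a\}$. Since the totals agree, some room lies outside $D$. Assign the other agents favorite rooms at $q$, leaving that room empty. Then $|D|$ of them receive rooms in $D$. At $r$, each of these agents strictly prefers that room to all rooms outside $D$. So they and $i$ all hold rooms in $D$ under $\mu$, which is impossible.

If $q'$ is also secretive, then for each $a$ some report of $i$ makes $q'$ envy-free with $i$ in room $a$. Thus $q'\ge q$, and so $q'=q$. ∎

Let $q$ be secretive for $i$ and let $\zeta>0$. We say that $i$ *claims room $a$* if she makes the quasi-linear report $q+\zeta(e_a-\mathbf 1/n)$.

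**Lemma 4.** *If $i$ claims $a$, she receives $a$ in each envy-free allocation, and the rents satisfy $q-2\zeta\mathbf 1\le r\le q+2n\zeta\mathbf 1$. If $j\ne i$ is quasi-linear with true value vector $q$, no report gives her utility above $2\zeta$.*

*Proof.* By Lemma 3 and (1), the room $b$ of agent $i$ satisfies $q_b\le r_b\le w^i_b$. Hence $b=a$, and her reported utility is at most $\zeta$. No-envy gives $r\ge w^i-\zeta\mathbf 1\ge q-2\zeta\mathbf 1$. The upper bound follows because the totals agree. The vector $q^j$ is one of these envy-free vectors, so Lemma 3 gives the last statement. ∎

**Proof of Lemma 1.** Fix a value-maximizing assignment $\mu$. By (F5), the envy-free vectors form the set
$$E=\{p:\ p_{\mu(j)}-p_a\le w^j_{\mu(j)}-w^j_a\ \text{ for all } j,a\}.$$
This set is convex and invariant under adding constants. Let $d(a,b)=\sup_{p\in E}(p_a-p_b)$, which is a shortest path distance for these constraints. Then $d(a,a)=0$, $d$ satisfies the triangle inequality, and $d(\mu(j),a)\le w^j_{\mu(j)}-w^j_a$. It follows that $d(\cdot,b)$ and $-d(b,\cdot)$ belong to $E$ for each $b$.

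Each $r\in P$ satisfies $r_a=\frac mn+\frac1n\sum_b(r_a-r_b)$. Therefore
$$\bar r_a=\frac mn+\frac1n\sum_bd(a,b),\qquad \underline r_a=\frac mn-\frac1n\sum_bd(b,a),$$
the extremes being attained by the translates into $P$ of $-d(a,\cdot)$ and $d(\cdot,a)$, respectively.

Both $\bar r$ and $\underline r$ are translates of averages of vectors in $E$, so they belong to $E$. Summing over $a$ gives the identity, with $H=\frac1n\sum_{a,b}d(a,b)$. Finally, $d(a,b)+d(b,a)\ge0$ for every pair, so
$$\bar r_a-\underline r_a=\tfrac1n\sum_b\big(d(a,b)+d(b,a)\big)\le H.\qquad∎$$

**Proof of Lemma 2.** Let $(r,\mu)$ be envy-free for the reports. By Lemma 3 and (F5),
$$q^i\le\bar r,\qquad q^i_{\mu(i)}=\underline r_{\mu(i)}.\tag{2}$$
Any room at its rent in $q^i$ gives agent $i$ utility at most $LB_i$, and each further dollar costs her at least one unit. Hence
$$\sum_iu_i(r_{\mu(i)},\mu(i))\le L\sum_iB_i-\sum_a(r_a-\underline r_a)=L\sum_iB_i-H.$$
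If $\sigma$ maximizes total true value, then
$$S(v)=\sum_i\big(v^i_{\sigma(i)}-q^i_{\sigma(i)}\big)+\sum_iq^i_{\sigma(i)}-m\le\sum_iB_i+H.$$
Add the two inequalities. ∎

**Proof of Theorem 1.** Let $i$ switch to the truthful report. This does not change $q^i$. Let $a$ be her room, and let $\underline r,\bar r$ refer to the new profile. By (F5), $a$ is a favorite of her reported utility at $q^i$. So (2) gives $v^i_a-\underline r_a=B_i$. By (1), $v^i_a-\bar r_a\ge0$. She therefore pays at most $v^i_a-B_i/2$, and $U_i^\circ\ge B_i/2$.

Lemma 2 now gives
$$S(v)+\sum_iU_i\le2(1+L)\sum_iU_i^\circ .$$
Since $\mathbb E\sum_iU_i^\circ\le\mathbb E\sum_iU_i+\Delta$, we obtain
$$(1+2L)\,\mathbb E\sum_iU_i\ \ge\ \mathbb E\,S(v)-2(1+L)\Delta .$$

For tightness let $n=2$, and describe a value vector by its entry for room $a$ minus $m/2$. The higher report wins $a$, at rent $m/2$ plus the average report. The true values are $1$ for agent 1 and $0$ for agent 2, so $S=1$.

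Draw one of the pairs $(\zeta,0)$, $(\zeta,1-\zeta)$, $(1,1-\zeta)$ uniformly. Each agent observes her own entry and reports it. With signal $\zeta$, agent 1 faces $0$ and $1-\zeta$ with equal probabilities. Up to $O(\zeta)$, each report $x\in(0,1-\zeta)$ yields
$$\tfrac12\big(1-\tfrac x2\big)+\tfrac12\big(\tfrac{x+1}2-1\big)=\tfrac14,$$
and no other report yields more. With signal $1$, she can gain at most $\zeta$. Agent 2 is symmetric. This is an $O(\zeta)$-equilibrium. Total utility in the three states is $1,-1,1$, with mean $1/3$. ∎

**Proof of Proposition 1.** The example uses a truncated Pareto distribution that makes an agent indifferent among her bids, a standard device in pricing problems.

Let $k=((n-1)/n)^2$ and $T>1$. Draw $t\in[1,T]$ with $\Pr(t\ge x)=x^{-k}$ for $x\in[1,T]$. Agent 1 has a fixed value vector $v^1$ and observes nothing. The others observe $t$, have value vector $c=v^1-t(e_1-\mathbf 1/n)$, and report it. Thus $S=(n-1)t/n$.

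Suppose that agent 1 reports $v^1+y$, and put $x=\max_{a\ne1}y_a-y_1$. Let $s_{(1)}\ge s_{(2)}$ be the two largest entries of $s=v^1+y-c$. She receives a room that maximizes $s$. The envy-free rents equal $c_a+(n-1)z$ for her room and $c_a-z$ for the other rooms, where
$$0\le z\le(s_{(1)}-s_{(2)})/n.$$
The maxmin rule maximizes $\min\{z,\ s_{(1)}-(n-1)z\}$, so it selects $z=\min\{s_{(1)},\ s_{(1)}-s_{(2)}\}/n$.

She receives room 1 only if $t\ge x$. In that case $s_{(1)}-s_{(2)}=t-x$. Since $s$ sums to zero, $s_{(1)}\ge(n-1)(t-x)/n$, and hence $(n-1)z\ge k(t-x)$. Any other room gives her utility at most $-t/n$. Her expected utility is therefore at most
$$\mathbb E\big[(t-k(t-x))\,\mathbf 1_{\{t\ge x\}}\big]-\mathbb E[t]/n.\tag{3}$$
Equality holds if $x<T$ and $y=-x(e_1-\mathbf 1/n)$. For $x\in[1,T]$, the first term of (3) equals
$$x^{1-k}+(1-k)\int_x^T\xi^{-k}\,d\xi=T^{1-k},$$
and for other $x$ it is smaller. So this report with $x=T-\zeta$ is a best response.

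At that report, all envy-free rents are within $\zeta$ of $c$ in every state. By Lemma 3, no other agent can gain more than $\zeta$ by deviating. We have a $\zeta$-equilibrium.

Total utility is $t\mathbf 1_{\{t>x\}}-t/n$. As $\zeta\to0$, its expectation tends to $T^{1-k}-\mathbb E[t]/n$. Moreover, $\mathbb E[t]=(T^{1-k}-k)/(1-k)$. As $T\to\infty$, the realized share tends to
$$1-\frac{nk}{n-1}=\frac1n.$$
For the midpoint mechanism, $z=(s_{(1)}-s_{(2)})/(2n)$. The same argument with $k=(n-1)/(2n)$ gives the share $1/2$.

For the converse, let $i$ be truthful. The vector $\bar r-(H/n)\mathbf 1$ is envy-free and belongs to $P$. By (1), it gives everybody reported utility at least $H/n$. Thus $U_i^\circ\ge H/n$. By (2) and Lemma 1, also $U_i^\circ\ge B_i-H$. Hence $B_i\le(n+1)U_i^\circ$, and Lemma 2 yields the guarantee $1/(2n+1)$. ∎

**Proof of Theorem 2, statement 1.** Identify agents and rooms with $\mathbb Z_n$, and define
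$$y^i_a=\big((a-i)\bmod n\big)-\tfrac{n-1}2 .$$
For $c\in P$ and $t>0$, the *cyclic profile* $(c,t)$ has reports $w^i=c+ty^i$. Put $M=t(n-1)$. The unique maximizing assignment gives room $i-1$ to agent $i$, and $S(w)=nM/2$.

The vector $y^j-y^{i-1}$ takes at most two values. For $j\ne i$, the larger is attained at both $j-1$ and $j-2$. These pairs form a path through all the rooms. So $q^i=w^{i-1}$ is secretive for $i$, and
$$\max_a(w^i_a-q^i_a)=w^i_{i-1}-q^i_{i-1}=M.$$
Let $h_i(c,t)\in[0,M]$ be the expected amount by which $g$ charges agent $i$ more than $q^i_{i-1}$. Then $\sum_ih_i(c,t)=nM/2$.

Fix $\delta>0$. For $x\in P$, let $\kappa_i(x)\in[0,1]$ be the supremum of $h_i/M$ over the cyclic profiles with $w^i=x$. Color $x$ by the vector $(\lfloor\kappa_i(x)/\delta\rfloor)_{i\in N}$. Gallai's theorem states that each finite coloring of a Euclidean space contains a monochromatic homothetic copy, with positive ratio, of any given finite set (see Graham et al., 1990, Ch. 2). So there is a cyclic profile $(c,t)$ whose reports $w^i$ all have the same color. Write $h_i$ and $M$ for its parameters.

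Since $\kappa_i(w^{i-1})\ge\kappa_i(w^i)-\delta$, for each $i$ there is a cyclic profile $(c_i,t_i)$ in which $i$ reports $w^{i-1}$ and
$$h_i(c_i,t_i)/M_i\ge h_i/M-2\delta,\qquad M_i=t_i(n-1).$$

Define a play with $n+1$ states, whose probabilities are proportional to the following weights.

* *Base state, weight 1.* The reports are $w$, and the true values are $v^i=w^{i-1}$. Then $U_i=-h_i$ and $S(v)=nM/2$. Since $B_i=0$, we have $U_i^\circ=0$.
* *State $i$, weight $M/M_i$.* Agent $i$ has true value vector $w^{i-1}$ and claims room $i-1$. The others report as in $(c_i,t_i)$, and their true value vector is the secretive vector of $i$. Then $S(v)=M_i$ and $U_i^\circ=M_i-h_i(c_i,t_i)$. By Lemma 4, as $\zeta\to0$, $U_i\to M_i$, while $U_j$ and $U_j^\circ$ tend to zero for $j\ne i$.

Agent $i$ has the same true utility in the base state and in state $i$. Her weighted gain from truthfulness over these two states tends to
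$$h_i-(M/M_i)\,h_i(c_i,t_i)\le2\delta M.$$
In the limit, weighted total utility is $nM/2$, weighted surplus is $3nM/2$, and weighted regret is at most $2n\delta M$. Since $\delta$ is arbitrary, $g$ guarantees at most $1/3$. ∎

**Proof of Theorem 2, statement 2.** Let $\lambda=1+\rho$, $K=\lceil\sqrt n\rceil$ and $\ell=\lceil\log_\lambda n\rceil$. Split the rooms into levels $A_0,\dots,A_\ell$. Level $A_\ell$ has $K$ rooms, each of $A_1,\dots,A_{\ell-1}$ has one, and $A_0$ has the rest. Put $d_k=\lambda^{k-\ell}$ and define $\eta$ by
$$(K-1)(\eta-d_0)=1+\sum_{k<\ell}|A_k|\,d_k.\tag{4}$$
The right side is at most $2+1/\rho$, and $d_0\le1/n$. So $\eta=O(n^{-1/2})$, with constants depending on $\rho$. Take $n$ large enough that $A_0\neq\emptyset$ and $\eta\le1$.

*The profile.* Choose $p\in P$ that is constant on each level, falls by at least $2$ from each level to the next, and is at least $1$ on $A_{\ell-1}$. Each agent's reported utility for room $a$ at rent $p_a$ is a constant minus a *handicap* $\omega_a$. Handicaps are $2\lambda$ unless specified below.

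* There are $|A_0|-1$ *plain agents*. They are quasi-linear and have handicap $0$ on $A_0$.
* There are $\ell$ *links*, numbered $0,\dots,\ell-1$. Link $k$ has handicap $0$ on $A_0\cup A_k\cup A_{k+1}$ and penalty $\rho$. Her budget is one unit below the rent of level $k$. Within one unit of $p$, a dollar costs her $\lambda$ on levels up to $k$, and $1$ on later levels.
* Each room in $A_\ell$ has an *owner*. She is quasi-linear, with handicap $0$ on her own room and $\eta$ on $A_0$.

An owner's utility for room $a$ at rent $r_a$ is $\theta-\omega_a-(r_a-p_a)$. Here $\theta$ is her average handicap, and
$$\theta\le\eta+2\lambda(K+\ell)/n=O(n^{-1/2}).$$

*Step 1: Some owner gains at most $\theta$ by being truthful.* Let $(r,\mu)$ be envy-free, and let $D=\{a:r_a\le p_a\}$, which is nonempty. An agent with handicap $0$ on some room of $D$ must hold a room of $D$.

Suppose that $D\cap A_0=\emptyset$, and let $k\ge1$ be the first level that meets $D$. Associate with each room of $D$ its owner, or the link whose number is its level. These agents and link $k-1$ are $|D|+1$ agents who all hold rooms in $D$. This is impossible.

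So $D$ meets $A_0$. All plain agents and links then hold rooms in $D$, and the owners together pay at least what their rooms cost at $p$. Some owner $i$ pays at least that much in expectation under $g$. Her expected utility is at most $\theta$.

*Step 2: She can gain almost $1+\theta$.* Let $a_i$ be her own room. Define $q-p$ to be $-d_k$ on $A_k$ for $k<\ell$, to be $-1$ on $a_i$, and to be $\eta-d_0$ on the rest of $A_\ell$. By (4), $q\in P$.

At $q$, plain agents favor $A_0$. Each other owner favors both her own room and $A_0$. Since $\lambda d_k=d_{k+1}$, link $k$ favors both $A_k$ and $A_{k+1}$, where $A_\ell$ is to be read as $\{a_i\}$. Place the plain agents in $A_0$, link $k$ in $A_k$, and the other owners in their own rooms. This leaves $a_i$ empty.

To empty a room in $A_k$ with $k<\ell$ instead, move each of the links $k,\dots,\ell-1$ to the next level. To empty another owner's room, move all links to the next level and put that owner in $A_0$. Thus $q$ is secretive for $i$. By Lemma 4, claiming $a_i$ gives her utility approaching $1+\theta$. This proves the assertion about misreporting.

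*Step 3: The guarantee.* Keep all other reports, and let the other agents truly be quasi-linear with value vector $q$. Then $S(v)=\max_a(v^i_a-q_a)=1+\theta$. Let $i$ claim $a_i$ with probability $\eta$, and a room in $A_0$ otherwise. As $\zeta\to0$, her expected utility tends to
$$\theta+\eta-(1-\eta)(\eta-d_0)\in[\theta,\ \theta+\eta].$$
By Step 1 and Lemma 4, the regret tends to zero, as do the others' utilities. So $g$ guarantees at most $\theta+\eta=O(n^{-1/2})$. ∎

The proof of Theorem 3 uses two lemmas. The first says that a single agent cannot account for most of the reported surplus, on average over the choice of that agent.

**Lemma 5.** *If $n\ge3$ and $v,w\in P^N$, then $S(w)\le\frac3n\sum_kS(v^k,w^{-k})$.*

*Proof.* Let $z^k\in P$ be envy-free for the quasi-linear profile $(v^k,w^{-k})$. Put $\pi^k_j=\max_a(w^j_a-z^k_a)\ge0$, and let $\bar\pi$ be the average of $\pi^k_j$ over ordered pairs $j\ne k$. By (F5),
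$$(n-1)\bar\pi\le\frac1n\sum_kS(v^k,w^{-k}).$$
Since $z^j$ and $w^l$ have the same total, $z^j_a-w^l_a\le(n-1)\pi^j_l$ for each $a$. For distinct $j,k,l$, write
$$w^k-z^k=(w^k-z^j)+(z^j-w^l)+(w^l-z^k).$$
This gives $\pi^k_k\le\pi^j_k+(n-1)\pi^j_l+\pi^k_l$. Averaging over such triples, the mean of $\pi^k_k$ is at most $(n+1)\bar\pi$.

By (F5), $S(w)\le\sum_j\pi^k_j$ for each $k$. Averaging over $k$ yields $S(w)\le2n\bar\pi\le3(n-1)\bar\pi$. ∎

The second lemma compares the outcomes of $n$ different unilateral deviations. Fix reports $\hat u$. For each $k$, let $y^k$ be a vector and $\mu^k$ an assignment that gives each $j\ne k$ a favorite room at $y^k$ according to $\hat u_j$. Call room $a$ *contested at $k$* if it is a favorite at $y^k$ of some $j\ne k$.

**Lemma 6.** *Suppose that each $y^k$ has total at most $m$. One can associate an agent $\varphi(a)$ with each room $a$ that is contested at some $k$, using no agent more than twice, so that $y^k_a\le w^{\varphi(a)}_a$ whenever $a$ is contested at $k$.*

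*Proof.* Among the indices at which $a$ is contested, let $k(a)$ be the least one that maximizes $y^k_a$. Let $\varphi(a)$ be the holder of $a$ under $\mu^{k(a)}$, unless the holder is $k(a)$. In that case let $\varphi(a)$ be any other agent who favors $a$ at $y^{k(a)}$. The required inequality follows from (1).

Fix $j$ in the range of $\varphi$, and let $V(k)=\max_b\hat u_j(y^k_b,b)$. Choose $a\in\varphi^{-1}(j)$ to minimize $(V(k(a)),k(a))$ lexicographically, and put $k=k(a)$.

Let $b\in\varphi^{-1}(j)$ with $b\ne\mu^k(k)$. Then $b$ is contested at $k$ by its holder, so $y^k_b\le y^{k(b)}_b$. Hence
$$V(k)\ge\hat u_j(y^k_b,b)\ge\hat u_j(y^{k(b)}_b,b)=V(k(b))\ge V(k),$$
and equality holds throughout. Thus $y^k_b=y^{k(b)}_b$, which gives $k(b)\le k$. Also $V(k(b))=V(k)$, which gives $k\le k(b)$.

So $k(b)=k$, and $j=\varphi(b)$ is the holder of $b$ under $\mu^k$. We conclude that $\varphi^{-1}(j)\subseteq\{\mu^k(k),\mu^k(j)\}$. ∎

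**Proof of Theorem 3.** The first step of the mechanism is well defined by (F1). Since $y$ has total $m-\tau$, we have $s_j\ge\tau/n$ and $\sum_js_j\ge S(w)+\tau$. Agent $j$'s surcharge thus lies between $0$ and $\varepsilon s_j/L$.

Let $i$ be truthful, and let $V=\max_au_i(y_a,a)\ge s_i$. Her final utility is at least $V-\varepsilon s_i\ge(1-\varepsilon)V$. No other allotment gives her more than $V$. This proves statement 1, and shows that her utility is at least $s_i/2$.

For statement 2, fix $u$ and $\hat u$. Let $y^k,\mu^k,c^k$ be the objects that the mechanism computes when $k$ alone switches to the truthful report. Put $s^k=\max_a(v^k_a-y^k_a)\ge0$, so that $U_k^\circ\ge s^k/2$. We have $s^k\ge\frac{\varepsilon}{Ln}S(v^k,w^{-k})$. Lemma 5 gives
$$\sum_ks^k\ge\frac{\varepsilon}{3L}S(w).\tag{5}$$

We next show that $y^k_a\le c^k_a$ if $a$ is not contested at $k$. Suppose that $y^k_a-c^k_a>\min_b(y^k_b-c^k_b)$. Only $k$ favors $a$, so lowering its rent slightly preserves both no-envy and this minimum. By (F3), the total can then be restored with all rents strictly increasing. This contradicts the choice of $y^k$. Hence $y^k_a-c^k_a$ equals the minimum, which is at most zero.

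Let $z\in P$ be envy-free for the quasi-linear profile $w$, and put $\pi_j=\max_a(w^j_a-z_a)\ge0$. Then $\sum_j\pi_j=S(w)$. Let $\sigma$ maximize total true value. Fix $k$ and let $a=\sigma(k)$.

If $a$ is contested at $k$, Lemma 6 gives
$$v^k_a-z_a\le s^k+\pi_{\varphi(a)}.$$
Otherwise $s^k\ge v^k_a-c^k_a=\frac1n\sum_{j\ne k}(v^k_a-w^j_a)$, and so
$$v^k_a-z_a\le\frac n{n-1}s^k+\frac1{n-1}\sum_{j\ne k}\pi_j .$$
Sum over $k$. The terms $\pi_{\varphi(a)}$ contribute at most $2S(w)$, and the last terms of the second case at most $S(w)$. With (5),
$$S(v)\le\frac32\sum_ks^k+3S(w)\le\frac{10L}{\varepsilon}\sum_ks^k\le\frac{20L}{\varepsilon}\sum_kU_k^\circ .$$
Taking expectations gives the guarantee. ∎

**Proof of Proposition 2.** Let $H^*$ be the maximum of $\sum_j(r_{\mu(j)}-q^j_{\mu(j)})$ over envy-free allocations. With probability $1/2$, choose a maximizer. Otherwise, draw $j$ uniformly and choose an envy-free allocation with rents $q^j$.

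A truthful agent never has negative utility, and obtains at least $B_i$ when she is drawn. Thus $U_i^\circ\ge B_i/(2n)$. As in the proof of Lemma 2, now using Lemma 3 directly,
$$\sum_iU_i\le L\sum_iB_i-H^*/2.\tag{6}$$

Let $I_a$ be the set of rents of room $a$ in envy-free allocations. We claim that $I_a$ is an interval. Let $r,r'\in P$ be envy-free, with $r_a<x<r'_a$. By compensation, each coordinate of a path in (F3) ranges over all of $\mathbb R$. Moving up from $r$ and down from $r'$, we find envy-free vectors $p,p'$ with $p_a=p'_a=x$ and $\sum_bp'_b<m<\sum_bp_b$.

If $\psi$ is any path in (F3), then by (F2)
$$s\mapsto(p\wedge p')\vee\big(\psi(s)\wedge(p\vee p')\big)$$
is a continuous path of envy-free vectors from $p\wedge p'$ to $p\vee p'$. Its $a$-coordinate is always $x$, and its total equals $m$ somewhere. This proves the claim.

By Lemma 3, $I_a\subseteq\bigcup_j[q^j_a,\ q^j_a+H^*]$. So $I_a$ has length at most $nH^*$. It contains every $q^j_a$. Hence, for a value-maximizing $\sigma$,
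$$S(v)\le\sum_iB_i+\sum_i\big(q^i_{\sigma(i)}-q^1_{\sigma(i)}\big)\le\sum_iB_i+n^2H^* .$$
Together with (6), this gives
$$S(v)+2n^2\sum_iU_i\le(1+2n^2L)\sum_iB_i\le5Ln^3\sum_iU_i^\circ .$$
Taking expectations gives the guarantee. ∎
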